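\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cl}{\text{\rm cl}}
\newcommand{\loc}{\text{\rm loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}
\newtheorem*{t4}{Theorem 4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Reverse Lieb-Thirring Inequalities]{Bound States and Reverse Lieb-Thirring\\ Inequalities for Arbitrary Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

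\begin{abstract}
For an arbitrary real distribution $V$ on $\bbR^\nu$, we show that the bound states of $-\Delta+V$ can be removed by adding one square barrier for each of them. The added potential $U$ obeys $\int U^{p+\nu/2}\le C\sum\abs{E_j}^p$ for all $p\geq0$ at once. Thus the Cwikel-Lieb-Rozenblum and Lieb-Thirring inequalities can be reversed, modulo potentials that bind nothing. We deduce two-sided bounds by a variational problem for a single function, a converse to the divergence form method for oscillatory potentials, and a large coupling Weyl law with no hypothesis on $V$. We obtain an explicit $U$ and the optimal constant for $\nu=1$, $p\geq1$, and an optimal analog for the heat trace in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the negative spectrum of $-\Delta+V$ on $\bbR^\nu$, $\nu\ge1$, where $V$ is any real distribution. We work with the quadratic form
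\begin{equation}\label{1.1}
h_V[\varphi]=\int\abs{\nabla\varphi}^2\,dx+\langle V,\abs{\varphi}^2\rangle,\qquad \varphi\in C_0^\infty(\bbR^\nu),
\end{equation}
and all operator inequalities are meant as forms on $C_0^\infty$. If $h_V$ is bounded below, let $e_j(V)\geq0$ be the negative part of its $j$th min-max value. For ordinary potentials with discrete negative spectrum, the nonzero $-e_j(V)$ are the negative eigenvalues. If $h_V$ is not bounded below, put $e_j(V)=\infty$ for all $j$. We are interested in
\[
E_0(V)=N(V)=\#\{j\mid e_j(V)>0\},\qquad E_p(V)=\sum_je_j(V)^p\quad(p>0).
\]
Throughout, $p\ge0$, $P=p+\frac\nu2$, and $P'=P/(P-1)$. For $P>1$ and $0\le v\in L^P$, the Cwikel-Lieb-Rozenblum and Lieb-Thirring inequalities and Weyl's law say that
\begin{equation}\label{1.2}
E_p(-v)\le L_{p,\nu}\int v^P,\qquad
\lim_{\lambda\to\infty}\lambda^{-P}E_p(-\lambda v)=L^\cl_{p,\nu}\int v^P,
\end{equation}
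with $L^\cl_{p,\nu}=(2\pi)^{-\nu}\int_{\abs k<1}(1-k^2)^p\,dk$; see \cite[Chapter 4]{FLW}.

These bounds ignore cancellation. In 2002, Damanik, Hundertmark, and Simon \cite{DHS} reduced the Szeg\H{o} condition for oscillatory Jacobi matrices to eigenvalue bounds, which they obtained from a lemma of Combescure-Ginibre \cite{CG}. In the continuum, their estimate is
\begin{equation}\label{1.3}
E_p(V_1+\nabla\cdot W)\le2^{-p}E_p(2V_1-4\abs W^2).
\end{equation}
They used it to find potentials for which $N(\lambda V)$ grows like $\lambda^q$ with $\frac\nu2<q<\nu$. This leads to four questions.
\begin{enumerate}
\item What do the numbers $E_p(V)$ say about $V$? By \eqref{1.2}, they are finite if $V$ is an $L^P$ perturbation of a potential that, with room to spare, binds nothing. We will see that, apart from the room to spare, this is the only way they can be finite.
\item Does \eqref{1.3} detect every cancellation? Its proof treats $V$ and $-V$ alike. We will show that, up to constants, it is optimal for every pair $\pm V$.
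\item What decides the growth of $E_p(\lambda V)$? We will characterize the potentials obeying each power bound.
\item Are the optimal constants in such converse results semiclassical? We will prove this in two cases.
\end{enumerate}

Here is our main result.

\begin{t1}
There is a constant $K$, depending only on $\nu$, with the following property. Let $V$ be a real distribution with $e_j(V)\to0$. Then there is a finite or infinite, possibly empty, sequence of balls $B(x_j,r_j)$ with $r_1\le r_2\le\dots$ and $r_j^{-2}\le e_j(V)$, such that
\begin{equation}\label{1.4}
-\Delta+V+U\geq0,\qquad U=K\sup_j\,r_j^{-2}\one_{B(x_j,r_j)}.
\end{equation}
In particular, with $\tau_\nu$ the volume of the unit ball,
\begin{equation}\label{1.5}
\int U^{p+\nu/2}\,dx\le\tau_\nu K^{p+\nu/2}E_p(V)\qquad\text{for every }p\geq0.
\end{equation}
\end{t1}

{\it Remarks.} 1. The coupling constant is the same in \eqref{1.4} and \eqref{1.5}, nothing is assumed about $-V$, and the endpoint $p=0$ is included in every dimension.

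\smallskip
2. Jaye, Maz'ya, and Verbitsky \cite[Section 5]{JMV} show that a real distribution $V_0$ has $-\Delta+V_0\geq0$ if and only if $V_0\geq\nabla\cdot W+\abs W^2$ for some real vector field $W\in L^2_\loc$. So \eqref{1.4} says that
\begin{equation}\label{1.6}
V=\nabla\cdot W+\abs W^2+\mu-U
\end{equation}
with $\mu$ a positive Radon measure.

\smallskip
For $P>1$, define
\begin{equation}\label{1.7}
S_p(V)=\sup\bigl\{-h_V[\varphi]\bigm|\varphi\in C_0^\infty,\ \|\varphi\|_{2P'}\le1\bigr\}\in[0,\infty].
\end{equation}
This involves one trial function and no orthogonality conditions. Nevertheless it measures all the bound states. Below, $c$ and $C$ are positive constants that depend only on $p$ and $\nu$.

\begin{t2}
Let $P>1$ and let $V$ be a real distribution.
\begin{enumerate}
\item[(i)] For every $\lambda>1$,
\begin{equation}\label{1.8}
c\,S_p(V)^P\le E_p(V)\le L_{p,\nu}\,\lambda^{-p}(\lambda-1)^{-\nu/2}\,S_p(\lambda V)^P.
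\end{equation}
\item[(ii)] If $E_p(V)$ and $E_p(-V)$ are finite, then $V=V_1+\nabla\cdot W$, where $V_1$ is a real Radon measure, $W\in L^2_\loc$, and
\begin{equation}\label{1.9}
E_p\bigl(-\tfrac1{32}(\abs{V_1}+\abs W^2)\bigr)\le C\,[E_p(V)+E_p(-V)].
\end{equation}
\end{enumerate}
\end{t2}

{\it Remarks.} 1. The upper bound in \eqref{1.8} fails at $\lambda=1$, whatever the constant; see Example~\ref{E3.2}.

\smallskip
2. Part (ii) is the converse of \eqref{1.3}. It is also a version, with eigenvalue counting, of the theorem of Maz'ya-Verbitsky \cite{MV} that form bounded potentials are divergences of fields with form bounded square.

\smallskip
For a real Radon measure $V$, let $V_-$ be the negative part in its Jordan decomposition.

\begin{t3}
Let $P>1$ and let $V$ be a real distribution.
\begin{enumerate}
\item[(i)] The limit of $\lambda^{-P}E_p(\lambda V)$ as $\lambda\to\infty$ exists in $[0,\infty]$. It equals $L^\cl_{p,\nu}\int V_-^P$ if $V$ is a Radon measure with $V_-\in L^P$, and it is infinite in all other cases.
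\item[(ii)] Let $q>P$. Then $\sup_{\lambda>0}\lambda^{-q}E_p(\lambda V)<\infty$ if and only if there is a constant $A$ with
\begin{equation}\label{1.10}
-\langle V,\abs\varphi^2\rangle\le A\,\|\nabla\varphi\|_2^{2-2P/q}\,\|\varphi\|_{2P'}^{2P/q}\qquad\text{for all }\varphi\in C_0^\infty.
\end{equation}
\end{enumerate}
\end{t3}

The constant $K$ is far from optimal. In two cases, a different argument gives the best constant and an explicit formula.

\begin{t4}
Let $V$ be a function with $V_-$ in the Kato class and $V_+$ locally in the Kato class, and let $H=-\Delta+V$ be the form sum.
\begin{enumerate}
\item[(i)] Let $\nu=1$, $p\geq1$, and $E_p(V)<\infty$. Let $\psi_j$ be orthonormal eigenfunctions for the negative eigenvalues $-e_j$. Then $H+U\geq0$, where
\begin{equation}\label{1.11}
L^\cl_{p,1}\,U(x)^{p+1/2}=\sum_je_j^p\,\abs{\psi_j(x)}^2.
\end{equation}
\item[(ii)] For every $\nu\geq1$ and $\beta>0$, we have $H\geq V_\beta$, where the function $V_\beta$ is defined by
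\begin{equation}\label{1.12}
(4\pi\beta)^{-\nu/2}e^{-\beta V_\beta(x)}=e^{-\beta H}(x,x).
\end{equation}
\end{enumerate}
Neither $L^\cl_{p,1}$ nor $(4\pi\beta)^{-\nu/2}$ can be replaced by a larger constant.
\end{t4}

{\it Remarks.} 1. Integration of \eqref{1.11} gives $L^\cl_{p,1}\int U^{p+1/2}=E_p(V)$. Likewise, by \eqref{1.12}, every such $H$ lies above a potential whose classical partition function is exactly $\Tr e^{-\beta H}$. This reverses the Golden-Thompson inequality in the same sense in which \eqref{1.5} reverses \eqref{1.2}.

\smallskip
2. We have not determined the best constant in \eqref{1.5} for $\nu\geq2$. For $p=1$, the semiclassical value is dual to an upper bound on the fermionic kinetic energy by the sum of the Thomas-Fermi and von Weizs\"acker terms. March-Young \cite{MY} proved that bound for $\nu=1$, and we leave it open for $\nu\geq2$; see \cite{LLS} for its history.

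\smallskip
The closest earlier work is by Damanik-Remling \cite{DR}, following Damanik-Killip \cite{DK}. On the half-line, they estimate $V$ from the eigenvalues for both $V$ and $-V$, using intervals whose lengths are set by those eigenvalues. They left higher dimensions for later study. Safronov \cite{Sa1,Sa2} carried this scheme to $\bbR^\nu$ using spherical layers, and obtained representations of the type \eqref{1.6} with radially weighted bounds. The idea of removing one region for each eigenvalue comes from these papers. Other lower bounds on $E_p$ are due to Schmincke \cite{Sch} and Grigor'yan-Nadirashvili-Sire \cite{GNS}, in terms of $\int V$, and to Fefferman-Phong \cite{Fe}, for $V\le0$. Bachmann-Froese-Schraven \cite{BFS} have two-sided bounds for Kato class potentials in terms of a landscape function. For $V\in L^1_\loc$ with $V_-\in L^P$, the limit in Theorem~3(i) is known; see Frank \cite{Fr}.

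Two techniques are involved. The first is IMS localization, in the moving ball form used by Lieb \cite{Li}. We apply it to a shrinking sequence of domains, so that no bound state is counted twice. This avoids the logarithmic divergence at $p=0$ that a single partition of unity would produce. The second is an average over phases, as in March-Young \cite{MY} and Kr\"oger \cite{Kr}, which we combine with an operator Jensen inequality.

Theorem~1 is proved in Section~\ref{s2}, and Theorem~2, with two further consequences, in Section~\ref{s3}. Section~\ref{s4} treats large coupling, and Section~\ref{s5} the optimal constants.

\section{One Barrier for Each Bound State}\label{s2}

Write $h=h_V$. Fix a real $g\in C_0^\infty(B(0,1))$ with $\|g\|_2=1$, and let $a=\|\nabla g\|_2^2$. By Poincar\'e's inequality, $a\geq1$. Put $g_{y,s}(x)=s^{-\nu/2}g((x-y)/s)$. Fix also smooth real functions $\chi,\eta$ with
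\[
\chi^2+\eta^2=1,\qquad\eta=0\text{ on }B(0,4),\qquad\operatorname{supp}\chi\subset B(0,5),
\]
and let $b=\|\abs{\nabla\chi}^2+\abs{\nabla\eta}^2\|_\infty$. Put $\chi_{y,s}(x)=\chi((x-y)/s)$, and define $\eta_{y,s}$ in the same way.

\begin{lemma}[IMS Localization]\label{L2.1}
For $\varphi\in C_0^\infty$ and $s>0$,
\begin{gather}
\int h[g_{y,s}\varphi]\,dy=h[\varphi]+as^{-2}\|\varphi\|_2^2,\label{2.1}\\
h[\varphi]\geq h[\chi_{y,s}\varphi]+h[\eta_{y,s}\varphi]-bs^{-2}\int_{B(y,5s)}\abs\varphi^2.\label{2.2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int g_{y,s}^2\,dy=1=\chi_{y,s}^2+\eta_{y,s}^2$. So the potential terms on the two sides agree, by linearity and continuity of $V$. When the gradients are expanded, the cross terms add up to a multiple of $\nabla1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
For open $\Omega$, let
\[
\veps(\Omega)=\sup\bigl\{-h[\varphi]\bigm|\varphi\in C_0^\infty(\Omega),\ \|\varphi\|_2\le1\bigr\}.
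\]
Then $0\le\veps(\Omega)\le e_1(V)<\infty$.

\smallskip
{\it Step 1: The balls.} Start with $\Omega_1=\bbR^\nu$. Given $\Omega_j$, let $\veps_j=\veps(\Omega_j)$, and stop if $\veps_j=0$. Otherwise define $s_j$ by
\[
as_j^{-2}=\tfrac14\veps_j.
\]
Choose $\varphi\in C_0^\infty(\Omega_j)$ with $h[\varphi]<-\frac34\veps_j\|\varphi\|_2^2$. By \eqref{2.1} and $\int\|g_{y,s}\varphi\|_2^2\,dy=\|\varphi\|_2^2$, there is a point $x_j$ for which $\varphi_j=g_{x_j,s_j}\varphi$ obeys
\begin{equation}\label{2.3}
h[\varphi_j]<-\tfrac12\veps_j\|\varphi_j\|_2^2,\qquad\operatorname{supp}\varphi_j\subset\Omega_j\cap B(x_j,s_j).
\end{equation}
In particular $\varphi_j\neq0$. Set
\[
\Omega_{j+1}=\Omega_j\setminus\overline{B(x_j,3s_j)}.
\]

The $\veps_j$ are nonincreasing, so the $s_j$ are nondecreasing. The $\varphi_j$ have disjoint supports. Hence $h\le-\frac12\veps_j\|\cdot\|_2^2$ on the span of $\varphi_1,\dots,\varphi_j$, and so
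\begin{equation}\label{2.4}
\veps_j\le2e_j(V).
\end{equation}
Thus either the construction stops or $\veps_j\to0$. With $r_j=5s_j$, we have $r_j^{-2}=\veps_j/(100a)\le e_j(V)$.

\smallskip
{\it Step 2: The lower bound.} Let $\varphi\in C_0^\infty$. Define $u_1=\varphi$ and $u_{j+1}=\eta_{x_j,s_j}u_j$. By induction, $u_j\in C_0^\infty(\Omega_j)$ and $\abs{u_j}\le\abs\varphi$. The definition of $\veps_j$ gives
\[
h[\chi_{x_j,s_j}u_j]\geq-4as_j^{-2}\int_{B(x_j,r_j)}\abs\varphi^2.
\]
So, by \eqref{2.2},
\[
h[u_j]\geq h[u_{j+1}]-(4a+b)s_j^{-2}\int_{B(x_j,r_j)}\abs\varphi^2.
\]
Sum over $j<n$ and use $h[u_n]\geq-\veps_n\|\varphi\|_2^2$. Take for $n$ the index at which the construction stops, or let $n\to\infty$. The result is
\begin{equation}\label{2.5}
h[\varphi]\geq-(4a+b)\int\sum_js_j^{-2}\one_{B(x_j,r_j)}\,\abs\varphi^2\,dx.
\end{equation}

\smallskip
{\it Step 3: The overlaps.} Suppose $i<j$ and $s_j\le2s_i$. By \eqref{2.3}, $B(x_j,s_j)$ meets $\Omega_j$, which is disjoint from $B(x_i,3s_i)$. Therefore
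\begin{equation}\label{2.6}
\abs{x_i-x_j}\geq3s_i-s_j\geq s_i.
\end{equation}
Fix $x$ in the union of the balls $B(x_j,r_j)$, and let $s$ be the smallest $s_j$ among those that contain $x$. For $k\geq0$, consider the balls that contain $x$ and have $2^ks\le s_j<2^{k+1}s$. Their centers lie in $B(x,10\cdot2^ks)$ and, by \eqref{2.6}, are at least $2^ks$ apart. By a comparison of volumes, there are at most $21^\nu$ of them. Summing over $k$,
\[
\sum_js_j^{-2}\one_{B(x_j,r_j)}(x)\le\tfrac43\,21^\nu s^{-2}=\tfrac{100}3\,21^\nu\sup_j\,r_j^{-2}\one_{B(x_j,r_j)}(x).
\]
With \eqref{2.5}, this proves \eqref{1.4} for $K=34\cdot21^\nu(4a+b)$.

Finally, $U^P\le K^P\sum_jr_j^{-2P}\one_{B(x_j,r_j)}$, so $\int U^P\le\tau_\nu K^P\sum_jr_j^{-2p}$. Since $0<r_j^{-2}\le e_j(V)$, this gives \eqref{1.5}, also for $p=0$.
\end{proof}

\section{Two-Sided Bounds}\label{s3}

In this section and the next, $P>1$. We first identify $S_p(V)$ as the smallest $L^P$ norm of a potential that removes all bound states.

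\begin{proposition}\label{P3.1}
If $U\geq0$ and $-\Delta+V+U\geq0$, then $S_p(V)\le\|U\|_P$. If $S_p(V)<\infty$, there is such a $U$ with $\|U\|_P=S_p(V)$.
\end{proposition}

\begin{proof}
The first assertion is H\"older's inequality. For the second, put $S=S_p(V)$ and $h=h_V$. We claim that for finitely many $\varphi_i\in C_0^\infty$ and $\rho=\sum\abs{\varphi_i}^2$,
\begin{equation}\label{3.1}
\sum_ih[\varphi_i]\geq-S\|\rho\|_{P'}.
\end{equation}
Let $0\le\zeta\in C_0^\infty$ equal $1$ near $\operatorname{supp}\rho$, and put $u=\zeta(\rho+\delta^2)^{1/2}\in C_0^\infty$. Then $u^2=\rho+\delta^2\zeta^2$ and, by the Schwarz inequality, $\abs{\nabla u}^2\le\sum\abs{\nabla\varphi_i}^2+\delta^2\abs{\nabla\zeta}^2$. So
\[
\sum_ih[\varphi_i]+\delta^2h[\zeta]\geq h[u]\geq-S\|\rho+\delta^2\zeta^2\|_{P'},
\]
and \eqref{3.1} follows as $\delta\to0$.

For real $f\in L^{P'}$, define
\[
\Psi(f)=\inf\Bigl\{S\Bigl\|\Bigl(f+\sum_i\abs{\varphi_i}^2\Bigr)_+\Bigr\|_{P'}+\sum_ih[\varphi_i]\Bigr\},
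\]
the infimum being over finite, possibly empty, families in $C_0^\infty$. By \eqref{3.1},
\[
-S\|f\|_{P'}\le\Psi(f)\le S\|f_+\|_{P'}.
\]
Moreover, $\Psi$ is subadditive and positively homogeneous. The Hahn-Banach theorem gives a linear functional $\Lambda\le\Psi$. From $\Lambda(f)\le S\|f_+\|_{P'}$ we get $\Lambda(f)=\int Uf$ with $U\geq0$ and $\|U\|_P\le S$. Finally,
\[
-\int U\abs\varphi^2\le\Psi(-\abs\varphi^2)\le h[\varphi].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~2]
(i) If $E_p(V)<\infty$, then $e_j(V)\to0$. The lower bound follows from Theorem~1 and Proposition~\ref{P3.1}, with $c=(\tau_\nu K^P)^{-1}$.

For the upper bound, we may assume $S_p(\lambda V)<\infty$. Take $U\ge0$ with $-\Delta+\lambda V+U\geq0$ and $\|U\|_P=S_p(\lambda V)$. Then
\[
-\Delta+V=(1-\lambda^{-1})(-\Delta)+\lambda^{-1}(-\Delta+\lambda V)\geq(1-\lambda^{-1})\Bigl(-\Delta-\frac U{\lambda-1}\Bigr).
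\]
Now apply \eqref{1.2}.

\smallskip
(ii) Apply Theorem~1 to $V$ and to $-V$, and let $U$ be the maximum of the two resulting functions. Then $\int U^P\le C[E_p(V)+E_p(-V)]$ and, as in \eqref{1.6},
\begin{equation}\label{3.2}
\pm V+U=\nabla\cdot W_\pm+\abs{W_\pm}^2+\mu_\pm
\end{equation}
with $W_\pm\in L^2_\loc$ and $\mu_\pm\geq0$. By the Schwarz inequality, $\nabla\cdot W_\pm\geq-\frac12\abs{W_\pm}^2+2\Delta$ as forms. Adding the two equations \eqref{3.2}, we find
\begin{equation}\label{3.3}
\tfrac12\abs{W_+}^2+\mu_+\le-4\Delta+2U.
\end{equation}
Take $W=W_+$ and $V_1=\abs{W_+}^2+\mu_+-U$. Then $V=V_1+\nabla\cdot W$ and, by \eqref{3.3},
\[
\abs{V_1}+\abs W^2\le2\abs{W_+}^2+\mu_++U\le-16\Delta+9U.
\]
Thus $-\Delta-\frac1{32}(\abs{V_1}+\abs W^2)\geq\frac12(-\Delta-U)$, and \eqref{1.2} gives \eqref{1.9}.
\end{proof}

\begin{example}\label{E3.2}
Let $\psi=(1+\abs x^2)^{-\nu}$ and $V=\Delta\psi/\psi-\delta\one_{B(0,1)}$. For $\delta=0$, the operator is nonnegative, with square integrable ground state $\psi$ at energy zero. So $S_p(V)\le C\delta$, while $e_1(V)\geq c\delta$. Hence $E_p(V)/S_p(V)^P\to\infty$ as $\delta\downarrow0$, and $\lambda>1$ is needed in \eqref{1.8}.
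\end{example}

For $\nu\geq3$, the radii in Theorem~1 control the individual eigenvalues from both sides.

\begin{corollary}\label{C3.3}
Let $\nu\geq3$ and $0<\theta<1$. There is an integer $m=m(\nu,\theta)$ such that, in Theorem~1,
\[
K^{-1}e_{mj}(\theta V)\le r_j^{-2}\le e_j(V).
\]
\end{corollary}

\begin{proof}
Let $t=Kr_j^{-2}$ and $v=K\max_{i<j}r_i^{-2}\one_{B(x_i,r_i)}$, with $v=0$ if $j=1$. Then $U\le t+v$, so $-\Delta+\theta V+t\geq-(1-\theta)\Delta-v$. By \eqref{1.2} with $p=0$, the number of $i$ with $e_i(\theta V)>t$ is at most $L_{0,\nu}\tau_\nu(K/(1-\theta))^{\nu/2}(j-1)$.
\end{proof}

By \eqref{1.8}, inequalities for a single function transfer to $E_p$. For example, let $v^*$ denote the symmetric decreasing rearrangement of $v$. In \cite[Theorem~A.4]{DHS}, finiteness of $N(-v)$ is obtained when $v^*$ is asymptotically below the Hardy threshold. That is an instance of a general comparison.

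\begin{corollary}\label{C3.4}
Suppose $v\geq0$, the sets $\{v>t\}$, $t>0$, have finite measure, and $v^*\in L^1_\loc$. Then for $\lambda>1$,
\[
E_p(-v)\le C(\lambda-1)^{-\nu/2}E_p(-\lambda v^*).
\]
\end{corollary}

\begin{proof}
Replacing $\varphi$ by $\abs\varphi^*$ preserves $\|\varphi\|_{2P'}$ and does not increase $\|\nabla\varphi\|_2$, and $\int v\abs\varphi^2\le\int v^*(\abs\varphi^*)^2$. The function $\abs\varphi^*$ is bounded, compactly supported, and in $H^1$, so it may be mollified. Hence $S_p(-\lambda v)\le S_p(-\lambda v^*)$. Now use both halves of \eqref{1.8}.
\end{proof}

\section{Arbitrary Potentials at Large Coupling}\label{s4}

We first show that semiclassical growth forces $V$ to be a measure.

\begin{lemma}\label{L4.1}
Suppose that along a sequence $\lambda\to\infty$ there are $U_\lambda\geq0$ with $-\Delta+\lambda V+U_\lambda\geq0$ and $\|U_\lambda\|_P/\lambda\to A<\infty$. Then $V$ is a Radon measure, and $V_-\in L^P$ with $\|V_-\|_P\le A$.
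\end{lemma}

\begin{proof}
Along a subsequence, $U_\lambda/\lambda$ converges weakly in $L^P$ to some $U\geq0$ with $\|U\|_P\le A$. Dividing the hypothesis by $\lambda$, we get $\langle V+U,\abs\varphi^2\rangle\geq0$ for $\varphi\in C_0^\infty$. If $0\le f\in C_0^\infty$ and the real function $\zeta\in C_0^\infty$ is $1$ on its support, then $f+\delta\zeta^2$ is the square of $\zeta(f+\delta)^{1/2}\in C_0^\infty$. Letting $\delta\downarrow0$ gives $\langle V+U,f\rangle\geq0$. So $V+U$ is a positive Radon measure, and $V_-\le U$.
\end{proof}

Next we show that a singular positive part does not lower the Weyl term.

\begin{lemma}\label{L4.2}
Let $v\geq0$ be bounded with compact support, and let $\mu\geq0$ be a Radon measure singular to $v\,dx$. Put $V=\mu-v$. Then for $s>0$, as $\lambda\to\infty$,
\[
n_\lambda(s)\equiv\lambda^{-\nu/2}\#\{j\mid e_j(\lambda V)>\lambda s\}\longrightarrow n(s)\equiv L^\cl_{0,\nu}\int(v-s)_+^{\nu/2}.
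\]
\end{lemma}

\begin{proof}
Cover the support of $v$ by finitely many disjoint half-open dyadic cubes $Q$ of side $\ell$. Choose nonzero smooth $\zeta_Q$, supported in the interior of $Q$, with $0\le\zeta_Q\le1$. Let
\[
\varphi_{Q,k}=\ell^{-\nu/2}\zeta_Q\,e^{ik\cdot x},\qquad k\in(2\pi/\ell)\bbZ^\nu.
\]
By Bessel's inequality, $\sum\abs{\langle\varphi_{Q,k},f\rangle}^2\le\|f\|_2^2$ for all $f$. Take any finite subfamily and diagonalize $h_{\lambda V}$ on its span. The min-max principle then gives $-\sum h_{\lambda V}[\varphi_{Q,k}]\le E_1(\lambda V)$. Keeping the terms of the right sign,
\[
E_1(\lambda V)\geq\sum_{Q,k}\ell^{-\nu}\bigl(-\lambda\langle V,\zeta_Q^2\rangle-k^2\|\zeta_Q\|_2^2-\|\nabla\zeta_Q\|_2^2\bigr)_+.
\]
After rescaling $k$ by $\sqrt\lambda$, the sum over $k$ is a Riemann sum. Let $\lambda\to\infty$, and then let $\zeta_Q$ increase to $1$ on the interior of $Q$. We obtain
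\[
\liminf_{\lambda\to\infty}\lambda^{-1-\nu/2}E_1(\lambda V)\geq L^\cl_{1,\nu}\sum_Q\abs Q\biggl(\frac{\int_Qv-\mu(Q)}{\abs Q}\biggr)_+^{1+\nu/2}.
\]
The density of the absolutely continuous part of $\mu$ vanishes a.e.\ on $\{v>0\}$. So, as $\ell\to0$, Lebesgue's differentiation theorem and Fatou's lemma bound the left side below by $L^\cl_{1,\nu}\int v^{1+\nu/2}$. In other words,
\begin{equation}\label{4.1}
\liminf_{\lambda\to\infty}\int_0^\infty n_\lambda(s)\,ds\geq\int_0^\infty n(s)\,ds.
\end{equation}

Let $\bar n_\lambda\geq n_\lambda$ be the corresponding function for $\mu=0$. Weyl's law for bounded potentials of compact support \cite[Chapter 4]{FLW} says that $\bar n_\lambda(s)\to n(s)$ for all $s\geq0$. These functions are nonincreasing and vanish for $s>\|v\|_\infty$, so $\bar n_\lambda\to n$ in $L^1(0,\infty)$. By \eqref{4.1}, $\int(\bar n_\lambda-n_\lambda)\to0$, so $n_\lambda\to n$ in $L^1$. Since $n_\lambda$ is monotone and $n$ is continuous, the convergence holds at each $s>0$.
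\end{proof}

\begin{proof}[Proof of Theorem~3]
(i) If $\liminf\lambda^{-P}E_p(\lambda V)<\infty$, then Theorem~1 and Lemma~\ref{L4.1} show that $V$ is a Radon measure with $V_-\in L^P$. So the limit is infinite in all other cases.

Now let $V=\mu-V_-$ be such a measure. Since $V\geq-V_-$, \eqref{1.2} gives
\[
\limsup_{\lambda\to\infty}\lambda^{-P}E_p(\lambda V)\le L^\cl_{p,\nu}\int V_-^P.
\]
For the opposite bound, apply Lemma~\ref{L4.2} to $\mu-v\geq V$ with $v=\min(V_-,R)\one_{B(0,R)}$. If $p>0$, then $\lambda^{-P}E_p(\lambda V)\geq p\int s^{p-1}n_\lambda(s)\,ds$, and we use Fatou's lemma. If $p=0$, then $\lambda^{-P}E_0(\lambda V)\geq n_\lambda(s)$ for each $s>0$, and we let $s\downarrow0$ at the end. In both cases, the lower limit is at least $L^\cl_{p,\nu}\int v^P$. Now let $R\to\infty$.

\smallskip
(ii) By \eqref{1.8}, the supremum is finite if and only if $S_p(\lambda V)\le A'\lambda^{q/P}$ for some $A'$ and all $\lambda>0$. This means that
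\[
-\langle V,\abs\varphi^2\rangle\le\lambda^{-1}\|\nabla\varphi\|_2^2+A'\lambda^{q/P-1}\|\varphi\|_{2P'}^2
\]
for all $\lambda$ and $\varphi$. The minimum of the right side over $\lambda$ has the form of the right side of \eqref{1.10}.
\end{proof}

\section{Semiclassical Constants}\label{s5}

We need the following form of the standard operator Jensen inequality.

\begin{lemma}\label{L5.1}
Let $m$ be a probability measure, and let $B_\omega\geq0$ be a strongly measurable family of bounded operators on $L^2(\bbR^\nu)$. Let $M\geq0$ be a measurable function, finite a.e., with
\[
\int\langle f,B_\omega f\rangle\,dm(\omega)\le\int M\abs f^2\,dx\qquad\text{for all }f\in L^2.
\]
Then for $0<\alpha\le1$ and $\varphi\in L^2$,
\[
\int\langle\varphi,B_\omega^\alpha\varphi\rangle\,dm(\omega)\le\int M^\alpha\abs\varphi^2\,dx.
\]
\end{lemma}

\begin{proof}
We may assume $\alpha<1$. For $s>0$ and any $f$, completing the square gives
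\[
\langle\varphi,B_\omega(B_\omega+s)^{-1}\varphi\rangle\le\|\varphi-f\|_2^2+s^{-1}\langle f,B_\omega f\rangle.
\]
Take $f=s(M+s)^{-1}\varphi$. The $m$-average of the right side is then at most $\int M(M+s)^{-1}\abs\varphi^2$. Now integrate in $s$, using
\[
y^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac y{y+s}\,s^{\alpha-1}\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~4]
Since $V$ is real, it suffices to test the inequalities on real $\varphi\in C_0^\infty$ with $\|\varphi\|_2=1$. We write $h$ for the closed form of $H$.

\smallskip
(i) Here $P=p+\frac12$. Put $Z_p=\int_{-1}^1(1-t^2)^p\,dt$, so that $L^\cl_{p,1}=Z_p/2\pi$. Let $H_-=\sum_je_j\langle\psi_j,\cdot\,\rangle\psi_j$. Let $\kappa$ be a measurable function with $0<\inf\kappa\le\sup\kappa<\infty$. Put $\Phi(x)=\int_0^x\kappa$, and let $T_t$ be multiplication by $e^{it\Phi}$. Then $T_t\varphi$ is in the form domain of $H$, and
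\begin{equation}\label{5.1}
h[\varphi]+t^2\int\kappa^2\varphi^2=h[T_t\varphi]\geq-\langle T_t\varphi,H_-T_t\varphi\rangle.
\end{equation}
Plancherel's theorem in the variable $\Phi(x)$ gives, for $f\in L^2$,
\[
\int_\bbR\langle T_tf,H_-^p\,T_tf\rangle\,dt=2\pi\sum_je_j^p\int\frac{\abs{\psi_jf}^2}\kappa\,dx=Z_p\int\frac{U^P}\kappa\abs f^2\,dx.
\]
So Lemma~\ref{L5.1} applies on $(-1,1)$, with
\[
B_t=(1-t^2)^{-p}\,T_t^*H_-^p\,T_t,\qquad dm=Z_p^{-1}(1-t^2)^p\,dt,\qquad M=U^P/\kappa.
\]
For $\alpha=1/p$, it yields
\[
\int_{-1}^1(1-t^2)^{p-1}\langle T_t\varphi,H_-T_t\varphi\rangle\,dt\le Z_p\int(U^P/\kappa)^{1/p}\varphi^2.
\]
Multiply \eqref{5.1} by $(1-t^2)^{p-1}$ and integrate over $(-1,1)$ to get
\begin{equation}\label{5.2}
-Z_{p-1}h[\varphi]\le\int\bigl[(Z_{p-1}-Z_p)\kappa^2+Z_p(U^P/\kappa)^{1/p}\bigr]\varphi^2.
\end{equation}
Take $\kappa=\min(\delta^{-1},\max(\delta,U^{1/2}))$ with $0<\delta\le1$. Both $\kappa^2$ and $(U^P/\kappa)^{1/p}$ are at most $1+U^P\in L^1_\loc$, and both tend to $U$ a.e.\ as $\delta\to0$. By dominated convergence, \eqref{5.2} becomes $-h[\varphi]\le\int U\varphi^2$.

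\smallskip
(ii) Under our hypotheses, $e^{-\beta H}$ has a bounded, continuous, strictly positive, symmetric kernel $G_\beta$; see \cite{Si}. For $k\in\bbR^\nu$, put
\[
B_k=e^{\beta k^2}e^{-ik\cdot x}e^{-\beta H}e^{ik\cdot x},\qquad dm=(\beta/\pi)^{\nu/2}e^{-\beta k^2}dk.
\]
By the semigroup property and Plancherel's theorem,
\begin{align*}
\int\langle f,B_kf\rangle\,dm&=(\beta/\pi)^{\nu/2}\iint\Bigl|\int G_{\beta/2}(y,x)e^{ik\cdot x}f(x)\,dx\Bigr|^2dk\,dy\\
&=(4\pi\beta)^{\nu/2}\int G_\beta(x,x)\abs f^2\,dx=\int e^{-\beta V_\beta}\abs f^2\,dx.
\end{align*}
Since $h[e^{ik\cdot x}\varphi]=h[\varphi]+k^2$, Jensen's inequality for the spectral measure of $H$ gives $\langle\varphi,B_k^\alpha\varphi\rangle\geq e^{-\alpha\beta h[\varphi]}$. So, by Lemma~\ref{L5.1},
\[
e^{-\alpha\beta h[\varphi]}\le\int e^{-\alpha\beta V_\beta}\varphi^2\,dx,\qquad0<\alpha\le1.
\]
Both sides equal $1$ at $\alpha=0$, and $V_\beta$ is bounded on the support of $\varphi$. Comparing derivatives at $\alpha=0$ gives $h[\varphi]\geq\int V_\beta\varphi^2$.

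\smallskip
It remains to see that the constants are optimal. In (ii), take $V=0$: a larger constant would make $V_\beta$ a positive number, and $-\Delta\geq V_\beta$ would be false. Suppose (i) holds with a constant $L$ in place of $L^\cl_{p,1}$. Apply it to $-\lambda v$, where $0\le v\in C_0^\infty$ and $v\neq0$. By \eqref{1.2}, the resulting $U_\lambda$ obey $\lambda^{-P}\int U_\lambda^P\to(L^\cl_{p,1}/L)\int v^P$. By Lemma~\ref{L4.1}, this limit is at least $\int v^P$. Hence $L\le L^\cl_{p,1}$.
\end{proof}

\end{document}
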